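\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Arc}{\mathfrak{M}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\title[Exact flatness of Riemann's functions]{Exact asymptotics and arithmetic dependence of the flatness of Riemann's non-differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intermittency is measured by the flatness, which can be defined with high-pass filters or with structure functions. For generalizations of Riemann's non-differentiable function, Eceizabarrena and Vila\c ca Da Rocha estimated both flatnesses up to constants, outside a critical curve of parameters. We prove asymptotic formulas in the whole range, critical curve included. At the corner of this curve the increments are asymptotically Gaussian, but their flatness tends to $2+\Gamma(1/4)^4/(2\pi^3)$ and not to the Gaussian value $2$. We also allow the linear phase that appears in the trajectories of polygonal vortex filaments. The asymptotic formulas hold for every rational phase, and we find the order of both flatnesses at every scale, uniformly in all real phases. In particular, the classical flatness of the high-pass filters tends to infinity if and only if the phase is rational.
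\end{abstract}

\maketitle

\section{Introduction}

A turbulent velocity field is called intermittent if its small-scale fluctuations are concentrated in rare and intense events. This is usually detected with the flatness, the fourth moment of the fluctuations divided by the square of their second moment, which grows without bound when rare events take over \cite[Chapter 8]{Frisch}. For comparison, a standard complex Gaussian variable has flatness $2$. The fluctuations at scale $\ell$ can be extracted by taking increments or by keeping the Fourier modes above $N\simeq\ell^{-1}$. There are thus two flatnesses, $G(\ell)$ and $F(N)$, and they need not agree.

Riemann's non-differentiable function is a deterministic model on which they can be compared. It is multifractal \cite{Jaffard}, and it describes trajectories of polygonal vortex filaments \cite{HV,BV}. Boritchev, Eceizabarrena and Vila\c ca Da Rocha \cite{BEV} proved that its two flatnesses have logarithmic order. Eceizabarrena and Vila\c ca Da Rocha \cite{EV} then considered moments of every order $p>2$ for
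\[
R_s(x)=\sum_{n\ge1}\frac{e^{2\pi i n^2x}}{n^{2s}} .
\]
Their main theorems give the order of $F_p$ for all admissible $(s,p)$, and the order of $G_p$ outside the curve $s=3/2-1/p$, $p\geq4$. On this curve they obtained $1\lesssim G_4\lesssim\log\ell^{-1}$ at the endpoint and $1\lesssim G_p\lesssim(\log \ell^{-1})^{p/2}$ for $p>4$. Recently, Vasilyev \cite{V} proved that $\|\sum_{n\le M}n^{-1/2}e^{2\pi in^2x}\|_4\simeq(\log M)^{1/2}$. This disproves \cite[Conjecture 4.5]{EV} and, with the arguments of \cite[Section 6]{EV}, gives $G_4\simeq 1$ at the endpoint. For arbitrary coefficients, the optimal logarithmic $L^4$ bound is due to Wang and Xiong \cite{WX}.

Riemann's function corresponds to a corner of the filament. Following other points introduces a linear phase, which leads to
\begin{equation}\label{defR}
R_{s,\xi}(x)=\frac12\sum_{n\ne0}\frac{e^{2\pi i(n^2x+n\xi)}}{|n|^{2s}}=\sum_{n\ge1}\frac{\cos(2\pi n\xi)}{n^{2s}}\,e^{2\pi in^2x},\qquad \xi\in\R .
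\end{equation}
Note that $R_{s,0}=R_s$. For $s=1$ and rational $\xi$, Banica, Eceizabarrena, Nahmod and Vega \cite{BENV} showed that the high-pass filters have the same order as for $\xi=0$. They left the irrational case open, expecting the answer to depend on the irrationality of $\xi$ \cite[Remark 1.7]{BENV}.

In this article we replace the estimates of \cite{EV} by asymptotic formulas, for all admissible $(s,p)$ and all rational $\xi$. This closes the critical curve. We also determine the order of both flatnesses for every real $\xi$ and at every scale. As a consequence, we find the exact range of $s$ in which the two flatnesses are equivalent for all $\xi$.

\section{Results and discussion}

\subsection{The analytical setting}

Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. For $f=R_{s,\xi}$, let $f_{\ge N}$ be the part of \eqref{defR} with $n^2\ge N$, and let $S_p(\ell)=\int_\T|f(x+\ell)-f(x)|^p\,dx$. Following \cite{EV}, the flatnesses in the sense of high-pass filters and of structure functions are
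\[
F_p(N)=\frac{\|f_{\ge N}\|_p^p}{\|f_{\ge N}\|_2^p},\qquad\qquad G_p(\ell)=\frac{S_p(\ell)}{S_2(\ell)^{p/2}} .
\]
In all the statements of this section we assume, as in \cite{EV}, that
\[
2<p<\infty,\qquad s>s_p^\star=\max\{1/4,\ 1/2-1/p\}.
\]

The constants in our formulas have an arithmetic factor and an analytic factor. Let $\nu$ be the mean of the sequence $\cos^2(2\pi n\xi)$, so $\nu=1$ if $2\xi\in\Z$ and $\nu=1/2$ otherwise. For $\xi\in\Q$, put
\[
\omega(q)=\begin{cases}1,&q\text{ odd and }q\xi\in\Z,\\ 2,&q\text{ even and }q\xi+q/2\in2\Z,\\0,&\text{otherwise,}\end{cases}
\qquad\qquad \gamma_p(q)=\varphi(q)\Big(\frac{\omega(q)}q\Big)^{p/2},
\]
where $\varphi$ is Euler's function. The arithmetic factor is
\[
\Sing_4=\lim_{Q\to\infty}\frac1{\log Q}\sum_{q\le Q}\gamma_4(q),\qquad\qquad \Sing_p=\sum_{q\ge1}\gamma_p(q)\quad(p>4).
\]
By Lemma~\ref{LemSing}, these numbers are positive and finite, and for $\xi=0$ they are
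\begin{equation}\label{SingZero}
\Sing_4=\frac8{\pi^2},\qquad\qquad \Sing_p=\frac{\zeta(p/2-1)}{(1-2^{-p/2})\,\zeta(p/2)}\quad(p>4).
\end{equation}
The two flatnesses correspond to the following weights on $(0,\infty)$:
\[
w_F(u)=u^{-2s}\,\one_{u\ge1},\qquad\qquad w_G(u)=2u^{-2s}\sin(\pi u^2).
\]
For a weight $w$ let $\widetilde w(t)=\int_0^\infty w(u)e(tu^2)\,du$, understood as the inverse Fourier transform of $\one_{v>0}\,w(\sqrt v)/(2\sqrt v)$. By the Hausdorff--Young inequality, $\widetilde w_F\in L^p(\R)$, and $\widetilde w_G\in L^p(\R)$ if $s<3/2-1/p$. For $p\ge4$ define
\[
A_p(w)=\Sing_p\int_\R|\widetilde w(t)|^p\,dt,\qquad\qquad B_p=\Sing_p\,\frac{\Gamma(1/p)^p}{2^p\,\pi}.
\]
For $p<4$, let $A_p(w)$ be the $p$-th moment of the limit law in Propositions~\ref{PropF} and~\ref{PropG}, which is positive and finite. Finally, let $C_p(w)=A_p(w)\,(\nu\int_0^\infty w^2)^{-p/2}$.

\subsection{Results}

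For $\xi=0$, the first two theorems sharpen \cite[Theorems 1 and 2]{EV}.

\begin{thmA}\label{ThmF}
Let $\xi\in\Q$. As $N\to\infty$,
\[
F_p(N)\sim C_p(w_F)\cdot\begin{cases}1,&p<4,\\ \frac12\log N,&p=4,\\ N^{p/4-1},&p>4.\end{cases}
\]
\end{thmA}

\begin{thmA}\label{ThmG}
Let $\xi\in\Q$. As $\ell\to0$, the following formulas hold.
\begin{itemize}
\item If $s<5/4$,
\[
G_p(\ell)\sim C_p(w_G)\cdot\begin{cases}1,&p<4,\\ \frac12\log \ell^{-1},&p=4,\\ \ell^{1-p/4},&p>4.\end{cases}
\]
\item If $s=5/4$,
\[
G_p(\ell)\sim\begin{cases}\Gamma(1+p/2),&p<4,\\ 2+B_4/\nu^2,&p=4,\\ A_p(w_G)\,\ell^{1-p/4}\,(2\pi^2\nu\log\ell^{-1})^{-p/2},&p>4.\end{cases}
\]
\item If $s>5/4$,
\[
G_p(\ell)\sim\|R_{s-1,\xi}\|_2^{-p}\cdot\begin{cases}\|R_{s-1,\xi}\|_p^p,&s>3/2-1/p,\\ B_p\log\ell^{-1},&s=3/2-1/p,\\ (2\pi)^{-p}A_p(w_G)\,\ell^{\,ps+1-3p/2},&s<3/2-1/p.\end{cases}
\]
\end{itemize}
\end{thmA}

For a general phase, the flatness is governed by one arithmetic sum. Let $\|y\|$ be the distance from $y$ to $\Z$. For $M\ge1$ define
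\[
\delta_q(M)=\frac qM+\|q\xi\|,\qquad\qquad \Phi_p(M)=1+\frac1M\sum_{1\le q\le M}\frac{\varphi(q)}q\,\delta_q(M)^{1-p/2}.
\]

\begin{thmA}\label{ThmAll}
For all $\xi\in\R$, $N\ge1$ and $0<\ell\le1/64$,
\[
F_p(N)\simeq\Phi_p(\sqrt N),\qquad\qquad
G_p(\ell)\simeq1+\frac{\sum_{1\le 4^k\le1/\ell}2^{kp(5/2-2s)}\,\Phi_p(2^k)}{\big(\sum_{1\le 4^k\le 1/\ell}2^{k(5-4s)}\big)^{p/2}} .
\]
The implicit constants depend only on $s$ and $p$.
\end{thmA}

\begin{thmA}\label{ThmCLT}
Let $\xi\in\R$ and $f=R_{5/4,\xi}$. If $x$ is uniformly distributed in $\T$, then $(f(x+\ell)-f(x))/S_2(\ell)^{1/2}$ converges in distribution to a standard complex Gaussian variable as $\ell\to0$.
\end{thmA}

For $\xi\notin\Q$, let $\mu_\xi\in[2,\infty]$ be its irrationality exponent, and let $p_\xi=4+2/(\mu_\xi-1)\in[4,6]$.

\begin{corA}\label{CorIrr}
Let $\xi\notin\Q$.
\begin{enumerate}
\item[(a)] If $p<6$, then $\liminf_{N\to\infty}F_p(N)$ is finite and independent of $\xi$, and it equals $2$ when $p=4$. It is a limit if $p<p_\xi$. If $p\ge6$, then $F_p(N)\to\infty$.
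\item[(b)] If $p<p_\xi$ and $s\le5/4$, then $G_p(\ell)$ has a finite limit independent of $\xi$, which equals $2$ when $p=4$.
\item[(c)] $F_4$ is bounded if and only if $\sup_q\varphi(q)q^{-2}\log(1/\|q\xi\|)<\infty$. For $4<p<6$, $F_p$ is bounded if and only if $\sup_q\varphi(q)q^{-2}\|q\xi\|^{2-p/2}<\infty$.
\item[(d)] For every $p$,
\[
\limsup_{N\to\infty}\frac{\log F_p(N)}{\log N}=\max\Big\{0,\ \frac p4-1-\frac{p-2}{4\mu_\xi}\Big\}.
\]
\end{enumerate}
\end{corA}

\begin{corA}\label{CorEquiv}
Let $p\ge4$. If $s<\frac54-\frac1{2p}$, then $G_p(\ell)\simeq F_p(\ell^{-1})$ for $\ell\le 1/64$, uniformly in $\xi\in\R$. If $s\ge\frac54-\frac1{2p}$, there is a fixed $\xi$ for which this equivalence fails as $\ell\to0$.
\end{corA}

\subsection{Discussion of results}

For Riemann's function, that is, for $s=1$ and $\xi=0$, the constants are elementary:
\begin{equation}\label{Riemann}
F_4(N)\sim\frac{36\log2-24}{\pi^2}\,\log N,\qquad\qquad G_4(\ell)\sim\frac3{\pi^2}\,\log\ell^{-1}.
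\end{equation}
So the two flatnesses have the same order \cite{BEV}, but they are not asymptotically equal.

On the critical curve with $p>4$, the power of the logarithm is always $1$, so neither of the two bounds in \cite[Theorem 2]{EV} is attained. For even $p$, the lower bound of the correct order is in \cite[Theorem 6.1]{EV}. At the endpoint $s=5/4$, with $\xi=0$,
\[
\lim_{\ell\to0}G_4(\ell)=2+\frac{\Gamma(1/4)^4}{2\pi^3}=4.78\ldots
\]
By Theorem~\ref{ThmCLT}, the excess over $2$ is carried by sets whose measure tends to zero. Hence a bounded flatness does not rule out rare events that carry a fixed proportion of the fourth moment.

Theorem~\ref{ThmF} and Corollary~\ref{CorIrr} show that $F_4(N)\to\infty$ exactly when $\xi\in\Q$. For $s=1$, part (d) gives the exponent asked for in \cite{BENV}, namely $\eta_\xi(p)=\min\{3p/4,\ p/2+1+(p-2)/(4\mu_\xi)\}$. In \cite{EV}, the two flatnesses are equivalent for all $s<5/4$. Corollary~\ref{CorEquiv} shows that the threshold for the whole family is strictly lower.

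Our results have two limitations. We give no closed form for $A_p(w)$ when $p<4$. For irrational $\xi$, outside the ranges in Corollary~\ref{CorIrr}(a) and (b), we obtain the order at each scale but no asymptotic constant.

The proofs start from the classical evaluation of theta sums near rationals. Limit laws and moments of theta sums with a fixed weight go back to Jurkat and Van Horne \cite{JVH} and Marklof \cite{M99}, and Proposition~\ref{PropSmooth} is a version of those moment asymptotics. The value $2$ in Corollary~\ref{CorIrr} is related to Marklof's work on inhomogeneous quadratic forms \cite{M03}, where a Diophantine condition also removes the contribution of the cusp. The main work here is to control many scales at once, which is done in Theorems~\ref{ThmUpper}, \ref{ThmLowCLT} and~\ref{ThmCritical}.

\subsection{Structure of the article}
\begin{itemize}
\item Section~\ref{SecAux} collects the tools, and bounds theta sums by a height function.
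\item Section~\ref{SecLp} contains the $L^p$ estimates and the study of the critical low-pass filters.
\item Section~\ref{SecHP} proves Theorem~\ref{ThmF} and the first half of Theorem~\ref{ThmAll}.
\item Section~\ref{SecSF} proves the second half, Theorems~\ref{ThmG} and~\ref{ThmCLT}, and \eqref{Riemann}.
\item Section~\ref{SecIrr} proves Corollaries~\ref{CorIrr} and~\ref{CorEquiv}.
\end{itemize}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, $A\simeq B$ if $A\lesssim B\lesssim A$, and $A\sim B$ if $A/B\to1$. Constants may depend on $s$, $p$ and on fixed weights. They depend on $\xi$ only in statements about rational $\xi$, or where a subscript says so. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, and we regard functions on $\T$ as random variables. Fractions $a/q$ are reduced, with $q\geq1$, and $\tau$ is the divisor function. We put
\[
E_n(x)=\cos(2\pi n\xi)\,e(n^2x),\qquad\qquad \Theta_Mw=\frac1{\sqrt M}\sum_{n\ge1}w\Big(\frac nM\Big)E_n ,
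\]
and $\Psi_p(M)=1$, $\log(2M)$ or $M^{p/2-2}$ according as $p<4$, $p=4$ or $p>4$. We fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\section{Auxiliary results}\label{SecAux}

We use two classical theorems \cite[Chapter XV]{Z}. By the Marcinkiewicz multiplier theorem, if $(\lambda_n)$ is bounded and has uniformly bounded variation on the intervals $[2^k,2^{k+1})$, then
\begin{equation}\label{Marc}
\Big\|\sum\lambda_na_nE_n\Big\|_p\lesssim\Big\|\sum a_nE_n\Big\|_p .
\end{equation}
Indeed, the theorem applies to the multiplier $h\mapsto\lambda_{\lfloor\sqrt h\rfloor}$. By the Littlewood--Paley theorem, if $f_j$ has frequencies in $[cA^j,cA^{j+1})$ for fixed $A>1$ and $c>0$, then for $p\geq2$
\begin{equation}\label{LP}
\Big(\sum\|f_j\|_p^p\Big)^{1/p}\le\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_p\simeq\Big\|\sum f_j\Big\|_p .
\end{equation}

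We also need the following consequence of the equidistribution of horocycles. It is due to Marklof \cite{M99} for $\xi=0$, to Cellarosi and Osman \cite[Section 4]{CO} for $\xi\in\Q$, and to Cellarosi and Marklof \cite[Section 4]{CM} for $\xi\notin\Q$; see also \cite[Section 3]{CGO}.

\begin{thm}\label{ThmCited}
Let $\phi$ be a real Schwartz function, let $\xi\in\R$, and let $x$ be uniformly distributed in $\T$. Then $M^{-1/2}|\sum_{n\in\Z}\phi(n/M)e(n^2x+n\xi)|$ converges in distribution as $M\to\infty$. The limit law is the same for all irrational $\xi$.
\end{thm}

Here $M$ may be real, since rounding it changes the normalized sum by $O(1/M)$ in $L^2$. Taking $\phi(u)=w(|u|)/2$, the theorem applies to $|\Theta_Mw|$ for real $w\in C_c^\infty(0,\infty)$.

\subsection{Theta sums near rationals}

For $M\ge1$ and a fraction $a/q$, define
\[
r_{a/q}(x,M)=\frac qM+M|qx-a|,\qquad\qquad \Arc_{a/q}(M)=\{x\in\R:\ r_{a/q}(x,M)<1\}.
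\]
If $x=a/q+t/M^2$, then $r_{a/q}=(1+|t|)q/M$. So the arc $\Arc_{a/q}(M)$ is given by $|t|<M/q-1$, and it is empty unless $q<M$. For fixed $M$ the arcs are disjoint, because $r_{a/q}\,r_{a'/q'}\ge|aq'-a'q|\ge1$. By Dirichlet's theorem, every $x$ has a fraction with $r_{a/q}(x,M)\le2$. Hence the periodic function
\[
H_M(x)=\max_{a/q}\ \big(r_{a/q}(x,M)+\|q\xi\|\big)^{-1}
\]
satisfies $2/5\le H_M\le M$. Moreover,
\begin{equation}\label{Hprops}
H_M(x')\le2H_M(x)\ \text{ if }|x-x'|\le M^{-2},\qquad\quad |\{x\in\T:H_M(x)>\lambda\}|\le2\lambda^{-2}.
\end{equation}
The first bound holds because $r_{a/q}$ changes by at most $q/M$. The second holds because $r_{a/q}<1/\lambda$ forces $q<M/\lambda$ and $|x-a/q|<1/(\lambda qM)$.

Let $g(a,m,q)=q^{-1}\sum_{j\bmod q}e((aj^2+mj)/q)$. Expanding the square gives
\begin{equation}\label{Gauss}
q\,|g(a,m,q)|^2=\begin{cases}1,&q\text{ odd},\\ 1+(-1)^{m+q/2},&q\text{ even}.\end{cases}
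\end{equation}
For $w\in C_c^\infty(0,\infty)$ let $\widetilde w(t,y)=\int_0^\infty w(u)\cos(2\pi yu)e(tu^2)\,du$. Then $\widetilde w(t,0)=\widetilde w(t)$ is a Schwartz function. Van der Corput's lemma and integration by parts give
\begin{equation}\label{Osc}
|\widetilde w(t,y)|\lesssim\begin{cases}(1+|t|)^{-1/2}&\text{for all }t,y,\\ (1+|t|+|y|)^{-3}&\text{if }|y|\ge C_w|t|\text{ or }|t|\ge C_w|y|.\end{cases}
\end{equation}

\begin{lem}\label{LemPoisson}
Let $w\in C_c^\infty(0,\infty)$ and $x=a/q+t/M^2$, with $r=r_{a/q}(x,M)\le2$. Let $m$ be an integer nearest to $q\xi$. Then
\[
\Theta_Mw(x)=\sqrt M\,g(a,m,q)\,\widetilde w\big(t,M(\xi-m/q)\big)+O(1),
\]
and the main term is $O((r+\|q\xi\|)^{-1/2})$. In particular, $|\Theta_Mw|^2\lesssim H_M$ everywhere, and $\Theta_Mw=O(1)$ outside the arcs.
\end{lem}

\begin{proof}
Write $\Theta_Mw=\frac12M^{-1/2}\sum_{n\in\Z}w(|n|/M)e(n^2x+n\xi)$. Poisson summation in each class modulo $q$ gives
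\[
\Theta_Mw(x)=\sqrt M\sum_{m'\in\Z}g(a,m',q)\,\widetilde w\big(t,M(\xi-m'/q)\big).
\]
By \eqref{Osc}, $|\widetilde w(t,y)|\lesssim(1+|t|)^{-1/2}(1+|y|/(1+|t|))^{-2}$. With \eqref{Gauss}, the term of index $m'$ is therefore $O(r^{-1/2}(1+|q\xi-m'|/r)^{-2})$. The terms $m'\ne m$ add up to $O(r^{3/2})$, and the term $m'=m$ is $O((r+\|q\xi\|)^{-1/2})$.
\end{proof}

For $\xi\in\Q$, let $g_{a/q}=g(a,q\xi,q)$ if $q\xi\in\Z$, and $g_{a/q}=0$ otherwise. In the second case $\|q\xi\|\gtrsim1$. Thus the lemma gives
\begin{equation}\label{RatArc}
\Theta_Mw(x)=\sqrt M\sum_{a/q}g_{a/q}\,\widetilde w\big(M^2(x-a/q)\big)\one_{\Arc_{a/q}(M)}(x)+O(1),\qquad x\in\R.
\end{equation}
By \eqref{Gauss}, $\sum_{a\bmod q}|g_{a/q}|^p=\gamma_p(q)$, where $a$ is coprime to $q$.

\begin{lem}\label{LemSing}
Let $\xi\in\Q$. Then $0<\Sing_p<\infty$ for $p\ge4$, and $\sum_{q\le Q}\gamma_4(q)=\Sing_4\log Q+O(1)$. For $\xi=0$, \eqref{SingZero} holds.
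\end{lem}

\begin{proof}
The function $\omega$ is periodic, and it equals $2$ on the multiples of four times the denominator of $\xi$. Let $\mu$ be the M\"obius function and $m_d$ the mean of $j\mapsto\omega(dj)^2$. Then
\[
\sum_{q\le Q}\gamma_4(q)=\sum_{d\le Q}\frac{\mu(d)}{d^2}\sum_{j\le Q/d}\frac{\omega(dj)^2}j=\Big(\sum_{d\geq1}\frac{\mu(d)m_d}{d^2}\Big)\log Q+O(1).
\]
The multiples just mentioned contribute $\gtrsim\log Q$ for large $Q$, so $\Sing_4>0$. For $p>4$ the claim is clear.

Let $\xi=0$. Then $m_d=3/2$ for odd $d$ and $m_d=2$ for $d\equiv2\pmod 4$, so $\Sing_4=\frac8{\pi^2}(\frac32-\frac24)$. For $p>4$, the odd $q$ contribute $\frac{(1-2^{1-p/2})\zeta(p/2-1)}{(1-2^{-p/2})\zeta(p/2)}$. The powers of $2$ multiply this by $1+\sum_{j\ge2}2^{(j-1)(1-p/2)}=(1-2^{1-p/2})^{-1}$.
\end{proof}

\subsection{Heights at different scales}

\begin{lem}\label{LemPhi}
The function $M\Phi_p(M)$ is non-decreasing, and $\Phi_p(TM)\lesssim\Psi_p(T)\Phi_p(M)$ for $T,M\ge1$. In particular, $\Phi_p(M)\lesssim\Psi_p(M)$, and $\Phi_p(M')\simeq\Phi_p(M)$ if $M'\simeq M$.
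\end{lem}

\begin{proof}
The first claim holds because $\delta_q(M)$ decreases with $M$. Since $\delta_q(TM)\ge\delta_q(M)/T$, the terms $q\le M$ contribute at most $T^{p/2-2}\Phi_p(M)$ to $\Phi_p(TM)$. The other terms contribute at most $(TM)^{p/2-2}\sum_{M<q\le TM}q^{1-p/2}\lesssim\Psi_p(T)$.
\end{proof}

The next lemma has the form of Rosenthal's inequality for independent variables \cite{R}. It is the key to Theorem~\ref{ThmAll}.

\begin{lem}\label{LemHeights}
Let $\rho=p/2>1$, and let $(b_k)_{k\geq0}$ be non-negative and finitely supported. Then
\[
\Big\|\sum_kb_kH_{2^k}\Big\|_\rho^\rho\lesssim\Big(\sum_kb_k\Big)^\rho+\sum_kb_k^\rho\,\Phi_p(2^k).
\]
\end{lem}

\begin{proof}
Put $b=\sum b_k$ and
\[
h_{k,a/q}=\big(r_{a/q}(\cdot,2^k)+\|q\xi\|\big)^{-1}\one_{\Arc_{a/q}(2^k)},\qquad\qquad Y_{a/q}=\sum_kb_kh_{k,a/q}.
\]
Note that $H_{2^k}\le1+\sum_{a/q}h_{k,a/q}$.

\emph{Step 1: a single fraction.} Let $\beta=x-a/q$ and $t_k=\delta_q(2^k)/(2^kq)$. Then $h_{k,a/q}\le\delta_q(2^k)^{-1}(1+|\beta|/t_k)^{-1}$. Since $t_{k+1}\le t_k/2$, the numbers $u_k=\max\{|\beta|/t_k,t_k/|\beta|\}$ satisfy $\sum_ku_k^{-\epsilon}\lesssim_\epsilon1$ for all $\epsilon>0$. By H\"older's inequality, $Y_{a/q}^\rho\lesssim_\epsilon\sum_k(b_kh_{k,a/q})^\rho u_k^\epsilon$. Choosing $\epsilon<\min\{1,\rho-1\}$ and integrating,
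\[
\int_\R Y_{a/q}^\rho\lesssim\sum_{k:\,2^k>q}b_k^\rho\,\frac{\delta_q(2^k)^{1-\rho}}{2^kq}.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and let $Z=b+\sup_{-1<a/q<2}\mathcal MY_{a/q}$. Bounding the supremum by the $\ell^\rho$ norm and using the maximal theorem,
\begin{equation}\label{Zbound}
\int_0^1Z^\rho\lesssim b^\rho+\sum_kb_k^\rho\,\Phi_p(2^k).
\end{equation}

\emph{Step 2: local averages.} Let $I\subset[0,1)$ be an interval of length $4^{-j}$, and let $x\in I$. We claim that
\begin{equation}\label{Local}
\frac1{|I|}\int_I\sum_{k\ge j}b_kH_{2^k}\lesssim Z(x).
\end{equation}
Only fractions for which $\Arc_{a/q}(2^k)$ meets $I$ for some $k\ge j$ matter, and they lie in $(-1,2)$.

Those with $q\le2^j$ satisfy $|qx-a|\le2^{1-j}$. The corresponding vectors $(2^{-j}q,\,2^j(qx-a))$ have length at most $3$, and any two of them have a determinant of modulus at least $1$. So there are $O(1)$ such fractions, and each contributes at most $\mathcal MY_{a/q}(x)$.

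Now fix $k$ and a power of two $Q$ with $2^j\le Q<2^k$. The fractions with $Q<q\le2Q$ for which $\Arc_{a/q}(2^k)$ meets $I$ are within distance $|I|$ of $I$, and they are $(2Q)^{-2}$-separated. So there are $O(Q^2|I|)$ of them. Each satisfies $\int h_{k,a/q}\le 2(2^kq)^{-1}\log(2^k/q)$. Since $\sum_Q2^{-k}Q\log(2^k/Q)\lesssim1$, the fractions with $q>2^j$ contribute $O(b)$ to \eqref{Local}. This proves the claim.

\emph{Step 3: conclusion.} We use Garsia's argument for increasing processes \cite{Garsia}. Divide $[0,1)$ into $4^k$ equal intervals, and on each of them let $X_k$ be the infimum of $b_kH_{2^k}$. By \eqref{Hprops}, $X_k\le b_kH_{2^k}\le2X_k$. Let $U_j=\sum_{k\le j}X_k$, $U_{-1}=0$ and $U=\sum_kX_k$. Then
\[
U^\rho\le\rho\sum_kX_kU_k^{\rho-1}=\rho\sum_j\big(U_j^{\rho-1}-U_{j-1}^{\rho-1}\big)\sum_{k\ge j}X_k .
\]
The difference in parentheses is non-negative, and it is constant on the intervals of the $j$-th partition. So \eqref{Local} gives $\int_0^1 U^\rho\lesssim\int_0^1 U^{\rho-1}Z$. By H\"older's inequality $\int_0^1U^\rho\lesssim\int_0^1Z^\rho$, and \eqref{Zbound} concludes the proof.
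\end{proof}

\section{Estimates on \texorpdfstring{$L^p$}{Lp} norms}\label{SecLp}

\subsection{Bounds that are uniform in the phase}

For a sequence $(a_n)_{n\geq1}$, define
\[
c_k=2^{k/2}\Big(\max_{2^k\le n<2^{k+1}}|a_n|+\sum_{2^k< n<2^{k+1}}|a_{n}-a_{n-1}|\Big),\qquad k\geq0.
\]

\begin{thm}\label{ThmUpper}
For $2<p<\infty$ and all $\xi\in\R$,
\[
\Big\|\sum_na_nE_n\Big\|_p^p\lesssim\Big(\sum_kc_k^2\Big)^{p/2}+\sum_kc_k^p\,\Phi_p(2^k).
\]
In particular, by Lemma~\ref{LemPhi},
\begin{equation}\label{Crude}
\Big\|\sum_na_nE_n\Big\|_p\lesssim\sum_kc_k\,\Psi_p(2^k)^{1/p}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that finitely many $c_k$ are nonzero, and that their indices have the same parity. Fix $w\in C_c^\infty(2/3,8/3)$ with $w=1$ on $[1,2]$. The frequencies of $\Theta_{2^k}w$ lie in $(\frac49 4^k,\frac49 4^{k+2})$, and these intervals are disjoint. Hence $\sum a_nE_n$ is obtained from $\sum_kc_k\Theta_{2^k}w$ by a multiplier as in \eqref{Marc}. By \eqref{LP} and Lemma~\ref{LemPoisson},
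\[
\Big\|\sum_na_nE_n\Big\|_p^p\lesssim\Big\|\sum_kc_k^2\,|\Theta_{2^k}w|^2\Big\|_{p/2}^{p/2}\lesssim\Big\|\sum_kc_k^2H_{2^k}\Big\|_{p/2}^{p/2}.
\]
Lemma~\ref{LemHeights} gives the result.
\end{proof}

\begin{prop}\label{PropLower}
Let $M\ge1$ and $\Delta_M=\sum_{M\le n\le4M}E_n$. Then $\|\Delta_M\|_2^2\simeq M$ and $\|\Delta_M\|_p^p\gtrsim M^{p/2}\Phi_p(M)$ for $p>2$, uniformly in $\xi$.
\end{prop}

\begin{proof}
Since $\cos^2\theta+\cos^22\theta\gtrsim1$, pairing each $n\in[M,2M]$ with $2n$ proves the first claim. Fix a nonzero $w\in C_c^\infty(1,4)$. By the first claim and \eqref{Marc}, $1+\|\Theta_Mw\|_p^p\lesssim M^{-p/2}\|\Delta_M\|_p^p$. So it suffices to show that $\Phi_p(M)\lesssim1+\|\Theta_Mw\|_p^p$.

By Plancherel's theorem,
\[
\int_\R|\widetilde w(t,y)|^2\,dt=\int_0^\infty|w(u)|^2\cos^2(2\pi yu)\,\frac{du}{2u}.
\]
This is positive, continuous in $y$, and has a positive limit at infinity, so it is $\gtrsim1$. By \eqref{Osc}, the same holds for the integral over $|t|\le C(1+|y|)$ if $C$ is large. H\"older's inequality gives
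\begin{equation}\label{LowerOsc}
\int_{|t|\le C(1+|y|)}|\widetilde w(t,y)|^p\,dt\gtrsim(1+|y|)^{1-p/2}.
\end{equation}

Let $\epsilon=1/(10(C+1))$. The $q$ with $\delta_q(M)>\epsilon$ contribute $O(1)$ to $\Phi_p(M)$. Suppose that $\delta_q(M)\le\epsilon$. Let $m$ be the integer nearest to $q\xi$, and let $y=M(\xi-m/q)$, so that $1+|y|=M\delta_q(M)/q$. To avoid vanishing Gauss sums, we use the denominator $4q$. The integer nearest to $4q\xi$ is $4m$, and $|g(a,4m,4q)|=(2q)^{-1/2}$ for $a$ coprime to $4q$. The points $x=a/(4q)+t/M^2$ with $|t|\le C(1+|y|)$ lie in $\Arc_{a/(4q)}(M)$, and these arcs are disjoint. By Lemma~\ref{LemPoisson} and \eqref{LowerOsc},
\[
1+\|\Theta_Mw\|_p^p\gtrsim\sum_{q:\,\delta_q(M)\le\epsilon}\frac{\varphi(4q)}{M^2}\Big(\frac Mq\Big)^{p/2}\Big(\frac{M\delta_q(M)}q\Big)^{1-p/2}\geq\frac1M\sum_{q:\,\delta_q(M)\le\epsilon}\frac{\varphi(q)}q\,\delta_q(M)^{1-p/2}.\qedhere
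\]
\end{proof}

\subsection{Smooth weights}

\begin{prop}\label{PropSmooth}
Let $\xi\in\Q$, $p\ge4$ and $w\in C_c^\infty(0,\infty)$. Then $\|\Theta_Mw\|_p^p/\Psi_p(M)\to A_p(w)$ as $M\to\infty$.
\end{prop}

\begin{proof}
By \eqref{RatArc} and the disjointness of the arcs,
\[
\|\Theta_Mw\|_p=\Big(M^{p/2-2}\sum_{q<M}\gamma_p(q)\int_{|t|<M/q-1}|\widetilde w(t)|^p\,dt\Big)^{1/p}+O(1).
\]
For $p>4$, use dominated convergence. For $p=4$, extending the integrals to $\R$ changes the sum by $O(\sum_{q<M}\gamma_4(q)\,q/M)=O(1)$, and Lemma~\ref{LemSing} applies.
\end{proof}

\subsection{Critical low-pass filters}

Let $L_{\alpha,M}=\sum_{n\le M}n^{-\alpha}E_n$. The critical exponent in $L^p$ is $\alpha=2s_p^\star$. We begin with $\alpha=1/2$. Summation by parts gives $\|L_{1/2,M}\|_2^2=\nu\log M+O_\xi(1)$.

\begin{thm}\label{ThmLowCLT}
For every $\xi\in\R$, the variable $L_{1/2,M}/\|L_{1/2,M}\|_2$ converges in distribution to a standard complex Gaussian variable as $M\to\infty$.
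\end{thm}

\begin{proof}
We use Bernstein's method of long blocks separated by short gaps. Let $\Lambda=\log M$ and $\sigma=\|L_{1/2,M}\|_2$, so $\sigma^2\simeq\Lambda$ by Proposition~\ref{PropLower}. Let $M_j=e^{j\sqrt\Lambda}$. Fix $z\in\mathbb C$, on which constants may depend. For $1\le j\le\lceil\sqrt\Lambda\rceil$ put
\[
X_j=\frac1\sigma\operatorname{Re}\Big(\bar z\sum_{\Lambda^5M_{j-1}<n\le\min\{M_j,M\}}n^{-1/2}E_n\Big).
\]
The terms of $L_{1/2,M}$ that are left out have squared $L^2$ norm $O(\sqrt\Lambda\log\Lambda)=o(\sigma^2)$. Thus $\sum_j\|X_j\|_2^2\to|z|^2/2$, and it suffices to prove that $\int_\T\exp(i\sum_jX_j)\to e^{-|z|^2/4}$. Each $X_j$ involves $O(\sqrt\Lambda)$ dyadic blocks, so Theorem~\ref{ThmUpper} and $\Phi_3\lesssim1$ give $\|X_j\|_3\lesssim\Lambda^{-1/4}$.

Let $P_j=\exp(i(X_1+\dots+X_j))$ and $P_0=1$. Fix $j$, and let $T=M_{j-1}^2$. The function $X_1+\dots+X_{j-1}$ has bounded $L^2$ norm and frequencies in $[-T,T]$. Hence $\|P_{j-1}'\|_2\lesssim T$, and
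\begin{equation}\label{SobolevP}
\sum_{h\in\Z}(1+h^2/T^2)\,|\widehat{P_{j-1}}(h)|^2\lesssim1.
\end{equation}
The frequencies of $X_j$ exceed $\Lambda^{10}T$ in modulus, so $|\int P_{j-1}X_j|\lesssim\Lambda^{-10}$.

For $h\ne0$, the equations $n^2\pm m^2=|h|$ have $O(\tau(|h|))$ solutions. So the $h$-th Fourier coefficient of $X_j^2$ is $O(\tau(|h|)\Lambda^{-5}T^{-1/2})$. The classical bound $\sum_{h\le H}\tau(h)^2\lesssim H\log^3(2H)$ gives $\sum_{h\geq1}\tau(h)^2(1+h^2/T^2)^{-1}\lesssim T\Lambda^3$. By \eqref{SobolevP} and the Cauchy--Schwarz inequality,
\[
\Big|\int P_{j-1}\big(X_j^2-\|X_j\|_2^2\big)\Big|\lesssim\Lambda^{-3}.
\]
Expanding $e^{iX_j}$ to second order, we obtain
\[
\int P_j=\Big(1-\frac12\|X_j\|_2^2\Big)\int P_{j-1}+O(\Lambda^{-3/4}).
\]
After $\lceil\sqrt\Lambda\rceil$ iterations, the total error is $O(\Lambda^{-1/4})$. Since $\max_j\|X_j\|_2\to0$, the product of the factors tends to $e^{-|z|^2/4}$.
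\end{proof}

The next theorem settles, with asymptotics, the cases left open in \cite[Theorem 4.4]{EV}.

\begin{thm}\label{ThmCritical}
Let $\xi\in\Q$, $p\ge4$ and $\alpha=1-2/p$. As $M\to\infty$,
\[
\|L_{\alpha,M}\|_p^p\sim\begin{cases}(2\nu^2+B_4)\,(\log M)^2,&p=4,\\ 2B_p\,\log M,&p>4.\end{cases}
\]
\end{thm}

\begin{proof}
Let $2^K\le M<2^{K+1}$, $\psi(u)=\chi(u)-\chi(2u)\ge0$ and $v(u)=u^{-\alpha}\psi(u)$. Put
\[
D_k=\sum_n\psi(n/2^k)\,n^{-\alpha}E_n=2^{k(1/2-\alpha)}\,\Theta_{2^k}v,\qquad f_K=\sum_{k=0}^KD_k=\sum_n\chi(n/2^K)\,n^{-\alpha}E_n .
\]
By \eqref{Crude}, $\|L_{\alpha,M}-f_K\|_p$ is $O(K^{1/4})$ if $p=4$ and $O(1)$ if $p>4$. So we may work with $f_K$. With $V_k(\beta)=4^{k/p}\,\widetilde v(4^k\beta)$, formula \eqref{RatArc} reads
\begin{equation}\label{Dk}
D_k(x)=\sum_{a/q}g_{a/q}\,V_k(x-a/q)\,\one_{\Arc_{a/q}(2^k)}(x)+O(2^{k(1/2-\alpha)}).
\end{equation}

\emph{Step 1: the profile at a rational.} Let $T_K=\sum_{k=0}^KV_k$. For $\beta\ne0$, the sum $\sum_{k\in\Z}V_k(\beta)$ equals the improper integral $\int_0^\infty u^{-\alpha}e(\beta u^2)\,du$. Its modulus is $\kappa|\beta|^{-1/p}$, where $\kappa=\frac12\Gamma(1/p)(2\pi)^{-1/p}$. Note that $B_p=2\kappa^p\Sing_p$. Since $\widetilde v$ is a Schwartz function,
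\begin{equation}\label{Vk}
|V_k(\beta)|\lesssim|\beta|^{-1/p}\min\{(4^k|\beta|)^{1/p},\,(4^k|\beta|)^{-1}\}.
\end{equation}
Therefore
\[
|T_K(\beta)|=|\beta|^{-1/p}\big(\kappa+O(|\beta|^{1/p}+(4^K|\beta|)^{-1})\big),\qquad 4^{-K}\le|\beta|\le1.
\]
Also $|T_K(\beta)|\lesssim\min\{4^{K/p},|\beta|^{-1-1/p}\}$ for all $\beta$. Integrating,
\begin{equation}\label{Profile}
\int_\R|T_K|^p=4\kappa^pK\log2+O(1).
\end{equation}

\emph{Step 2: the case $p>4$.} Here $\alpha>1/2$, so the errors in \eqref{Dk} are summable and
\[
f_K=\sum_{a/q}Z_{a/q}+O(1),\qquad Z_{a/q}(x)=g_{a/q}\sum_{k=0}^KV_k(x-a/q)\,\one_{\Arc_{a/q}(2^k)}(x).
\]
Let $\beta=x-a/q$. The function $Z_{a/q}$ is supported in $|\beta|\le q^{-2}$, and \eqref{Vk} gives $|Z_{a/q}|\lesssim q^{-1/2}\min\{4^{K/p},|\beta|^{-1/p}\}$. For $Q< q\le2Q$ these supports have bounded overlap, so the corresponding part of the sum has $L^p$ norm $O((Q^{2-p/2}K)^{1/p})$. Summing over dyadic $Q$, the fractions with $q>Q_0$ contribute $O(Q_0^{2/p-1/2}K^{1/p})$.

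For a fixed fraction,
\[
\|Z_{a/q}-g_{a/q}T_K(\cdot-a/q)\|_{L^p(\R)}\le\sum_{k\ge0}\|\widetilde v\|_{L^p(|t|\ge2^k/q-1)}=O_q(1).
\]
Moreover, outside any fixed neighborhood of $a/q$, the function $Z_{a/q}$ is bounded uniformly in $K$. Choosing disjoint neighborhoods of the fractions with $q\le Q_0$, we get
\[
\|f_K\|_p=\Big(\sum_{q\le Q_0}\gamma_p(q)\int_\R|T_K|^p\Big)^{1/p}+O_{Q_0}(1)+O(Q_0^{2/p-1/2}K^{1/p}).
\]
Let $K\to\infty$ and then $Q_0\to\infty$. By \eqref{Profile}, $\|f_K\|_p^p\sim4\kappa^p\Sing_pK\log2\sim2B_p\log M$.

\emph{Step 3: the case $p=4$, distant scales.} Write
\[
\|f_K\|_4^4=\sum_{\mathbf k\in\{0,\dots,K\}^4}J(\mathbf k),\qquad J(\mathbf k)=\int_\T D_{k_1}D_{k_2}\overline{D_{k_3}D_{k_4}}.
\]
Let $W=\lceil10\log_2K\rceil$. Call $\mathbf k$ narrow if $\max k_i-\min k_i\le W$, and wide otherwise. There are $O(KW^3)$ narrow tuples.

Each $J(\mathbf k)$ is a weighted sum over the solutions of $n_1^2+n_2^2=n_3^2+n_4^2$. The diagonal solutions, those with $\{n_1,n_2\}=\{n_3,n_4\}$, contribute $O(1)$ to each $J(\mathbf k)$ and $2\|f_K\|_2^4+O(1)$ in total. So they contribute $2(\nu K\log2)^2+O(KW^3)$ to the wide tuples.

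For a non-diagonal solution in a wide tuple, we may assume by symmetry that $n_1<n_3\le n_4<n_2$. Then $n_2\ge2^{W-1}n_1$ and $n_4\ge n_2/\sqrt2$. In particular $n_2^2\geq2^{W-1}n_1n_3$, so the weight is at most $(n_1n_2n_3n_4)^{-1/2}\lesssim2^{-W/2}(n_1n_3)^{-1}$. Given $n_1$ and $n_3$, the number of pairs $(n_2,n_4)$ is at most
\[
\tau(n_3^2-n_1^2)\le\tau(n_3-n_1)^2+\tau(n_3+n_1)^2.
\]
Since $n_3\geq(n_3\pm n_1)/2$, these solutions contribute
\[
\lesssim2^{-W/2}\sum_{n_1\le2^{K+1}}\frac1{n_1}\sum_{h\le2^{K+2}}\frac{\tau(h)^2}h\lesssim2^{-W/2}K^5\le1.
\]
Hence
\begin{equation}\label{Wide}
\sum_{\mathbf k\text{ wide}}J(\mathbf k)\sim2\nu^2(K\log2)^2.
\end{equation}

\emph{Step 4: the case $p=4$, nearby scales.} Let $\mathbf k$ be narrow, $k=\min k_i$ and $j_i=k_i-k$. Define
\[
I(\mathbf j)=\int_\R V_{j_1}V_{j_2}\overline{V_{j_3}V_{j_4}} .
\]
These numbers are bounded by H\"older's inequality. They are non-negative because each $V_j$ has a non-negative Fourier transform.

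Let $\Omega\subset\T$ be the set where $r_{a/q}(x,2^k)<2^{-W}$ for some $a/q$. Passing from scale $2^k$ to $2^{k_i}$ changes $r_{a/q}$ by a factor of at most $2^W$. So $H_{2^{k_i}}\le4^W$ outside $\Omega$. By Lemma~\ref{LemPoisson} and \eqref{Hprops}, $\int_{\T\setminus\Omega}|D_{k_i}|^4\lesssim W$, and thus $\T\setminus\Omega$ contributes $O(W)$ to $J(\mathbf k)$.

A point of $\Omega$ lies in the four arcs $\Arc_{a/q}(2^{k_i})$ of a single fraction. As $\|D_{k_i}\|_4\lesssim K^{1/4}$, dropping the errors in \eqref{Dk} costs $O(K^{3/4})$. Substituting $t=4^k(x-a/q)$,
\[
J(\mathbf k)=\sum_{q<2^{k-W}}\gamma_4(q)\int_{|t|<2^{k-W}/q-1}V_{j_1}V_{j_2}\overline{V_{j_3}V_{j_4}}\,dt+O(K^{3/4}).
\]
We have $\int_{|t|>T}|V_j|^4\lesssim(1+T)^{-1}$ uniformly in $j\ge0$. So extending the integrals to $\R$ costs $O(1)$ in total, and Lemma~\ref{LemSing} gives
\begin{equation}\label{Narrow}
J(\mathbf k)=\Sing_4\,I(\mathbf j)\,k\log2+O(K^{3/4}).
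\end{equation}

Let $\mathbf j$ run over all tuples of integers with minimum $0$. By scale invariance,
\[
\int_\R|T_K|^4=\sum_{\mathbf j}(K+1-\max j_i)_+\,I(\mathbf j).
\]
Dividing by $K+1$, monotone convergence and \eqref{Profile} give $\sum_{\mathbf j}I(\mathbf j)=4\kappa^4\log2$. Now sum \eqref{Narrow} over $\max j_i\le W$ and $0\le k\le K-\max j_i$. The errors add up to $O(K^{7/4}W^3)=o(K^2)$, so
\[
\sum_{\mathbf k\text{ narrow}}J(\mathbf k)\sim\Sing_4\cdot4\kappa^4\log2\cdot\frac{K^2}2\log2=B_4\,(K\log2)^2.
\]
Adding \eqref{Wide} concludes the proof.
\end{proof}

\section{High-pass filters}\label{SecHP}

With $M=\sqrt N$, we have $(R_{s,\xi})_{\ge N}=M^{1/2-2s}\,\Theta_Mw_F$.

\begin{proof}[Proof of Theorem~\ref{ThmAll} for $F_p$]
It suffices to show that, uniformly in $\xi$,
\begin{equation}\label{HPorder}
\|\Theta_Mw_F\|_2\simeq1,\qquad\qquad\|\Theta_Mw_F\|_p^p\simeq\Phi_p(M).
\end{equation}
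The multiplier $(n/M)^{2s}\one_{[M,4M]}(n)$ maps $\Theta_Mw_F$ to $M^{-1/2}\Delta_M$. So the lower bounds follow from \eqref{Marc} and Proposition~\ref{PropLower}. The $L^2$ upper bound is immediate. For the $L^p$ upper bound we use Theorem~\ref{ThmUpper}. Here $c_k=0$ if $2^{k+1}\le M$. Otherwise $c_k\lesssim(2^k/M)^{1/2-2s}$, and $\Phi_p(2^k)\lesssim\Psi_p(2^{k+1}/M)\Phi_p(M)$ by Lemma~\ref{LemPhi}. Both series converge because $s>s_p^\star$.
\end{proof}

Theorem~\ref{ThmF} is an immediate consequence of the next proposition.

\begin{prop}\label{PropF}
Let $w=w_F$ and $M\to\infty$.
\begin{enumerate}
\item[(a)] Let $s>1/4$ and $\xi\in\R$. Then $\|\Theta_Mw\|_2^2\to\nu\int_0^\infty w^2$, and $|\Theta_Mw|$ converges in distribution to a variable $\mathcal Y_w$. Its law is the same for all irrational $\xi$.
\item[(b)] Let $s>s_p^\star$ and $\xi\in\Q$. Then $\|\Theta_Mw\|_p^p\sim A_p(w)\Psi_p(M)$, where $A_p(w)=\mathbb E\,\mathcal Y_w^p\in(0,\infty)$ if $p<4$.
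\end{enumerate}
\end{prop}

\begin{proof}
For small $\epsilon>0$, write $w=w_\epsilon+w_\epsilon^{\rm far}+w_\epsilon^{\rm near}$, where
\[
w_\epsilon^{\rm far}(u)=w(u)\,(1-\chi(\epsilon u)),\qquad\qquad w_\epsilon^{\rm near}(u)=w(u)\,\chi((u-1)/\epsilon).
\]
Then $w_\epsilon\in C_c^\infty(0,\infty)$.

(a) For $w_\epsilon$, the claims follow from summation by parts and Theorem~\ref{ThmCited}. By Parseval's identity and the convergence of Riemann sums,
\[
\limsup_{M\to\infty}\|\Theta_M(w-w_\epsilon)\|_2^2\le\int_0^\infty(w-w_\epsilon)^2,
\]
which tends to $0$ with $\epsilon$. Variables that are close in $L^2$ have laws that are close in the L\'evy metric, and this metric is complete. So the claims pass to $w$.

(b) Let $p<4$. By \eqref{HPorder}, $\Theta_Mw$ is bounded in $L^{p_1}$ for $p<p_1<4$. Thus (a) gives the convergence of the $p$-th moments to a finite limit, which is positive by \eqref{HPorder}.

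Let $p\ge4$. By the Hausdorff--Young inequality, $A_p(w_\epsilon)\to A_p(w)$. By Proposition~\ref{PropSmooth}, it suffices to show that
\[
\mathcal N(v)=\limsup_{M\to\infty}\,\Psi_p(M)^{-1/p}\,\|\Theta_Mv\|_p
\]
tends to $0$ with $\epsilon$, for $v=w_\epsilon^{\rm far}$ and for $v=w_\epsilon^{\rm near}$. By \eqref{Marc} and \eqref{HPorder},
\[
\|\Theta_Mw_\epsilon^{\rm far}\|_p\lesssim\epsilon^{2s-1/2}\,\|\Theta_{M/\epsilon}w_F\|_p\lesssim\epsilon^{2s-1/2}\,\Psi_p(1/\epsilon)^{1/p}\,\Psi_p(M)^{1/p}.
\]
This is enough, since $s>s_p^\star$. The weight $w_\epsilon^{\rm near}$ has uniformly bounded variation. It is supported in $[1,1+2\epsilon]$, where the smooth function $v_\epsilon(u)=\chi(|u-1|/(2\epsilon))$ equals $1$. By \eqref{Marc} and Proposition~\ref{PropSmooth},
\[
\mathcal N(w_\epsilon^{\rm near})\lesssim\mathcal N(v_\epsilon)=A_p(v_\epsilon)^{1/p}\lesssim\epsilon^{1-1/p},
\]
where the last step is again the Hausdorff--Young inequality.
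\end{proof}

\section{Structure functions}\label{SecSF}

Let $M=\ell^{-1/2}$. Then $R_{s,\xi}(x+\ell/2)-R_{s,\xi}(x-\ell/2)=i\,I_\ell(x)$, where
\[
I_\ell=\sum_{n\ge1}\frac{2\sin(\pi n^2\ell)}{n^{2s}}E_n=M^{1/2-2s}\,\Theta_Mw_G .
\]
So $S_p(\ell)=\|I_\ell\|_p^p$. The multiplier $2i\sin(\pi n^2\ell)$ is a difference of two translations, and hence it has norm at most $2$ on $L^p$. Let $I_\ell^{>}$ be the part of $I_\ell$ with $n>M$. By \eqref{HPorder},
\begin{equation}\label{HighPart}
\|I_\ell^>\|_2\lesssim\ell M^{5/2-2s},\qquad\qquad\|I_\ell^{>}\|_p\lesssim\ell M^{5/2-2s}\,\Phi_p(M)^{1/p}.
\end{equation}

\subsection{Upper and lower bounds for every phase}

\begin{proof}[Proof of Theorem~\ref{ThmAll} for $G_p$]
Here $M\ge8$. Let $\lambda_k=\ell\,2^{k(5/2-2s)}$. We must show that
\[
S_2(\ell)\simeq\sum_{1\le 2^k\le M}\lambda_k^2,\qquad\qquad S_p(\ell)\simeq S_2(\ell)^{p/2}+\sum_{1\le 2^k\le M}\lambda_k^p\,\Phi_p(2^k).
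\]
The coefficients of $I_\ell-I_\ell^>$ satisfy $c_k\lesssim\lambda_k$ for $2^k\le M$. So the upper bounds follow from Parseval's identity, Theorem~\ref{ThmUpper} and \eqref{HighPart}, once the lower bound for $S_2$ is known.

For the lower bounds, let $2^k\le M/8$. On $2^k\le n\le2^{k+2}$, the sequences $(n/2^k)^{2s-2}$ and $\pi n^2\ell/\sin(\pi n^2\ell)$ are bounded and monotone. By \eqref{Marc} and Proposition~\ref{PropLower}, the part of $I_\ell$ with $2^k\le n<2^{k+3}$ has $L^2$ norm $\gtrsim\lambda_k$ and $L^p$ norm $\gtrsim\lambda_k\Phi_p(2^k)^{1/p}$. We add these bounds using \eqref{LP}. The three omitted values of $k$ give terms comparable to the last one kept, by Lemma~\ref{LemPhi}. Finally, $S_p\ge S_2^{p/2}$ by H\"older's inequality.
\end{proof}

For $s<5/4$, the result simplifies to
\begin{equation}\label{Gsimple}
G_p(\ell)\simeq\|\Theta_Mw_G\|_p^p\simeq\sum_{1\le2^k\le M}\Big(\frac{2^k}M\Big)^{p(5/2-2s)}\Phi_p(2^k).
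\end{equation}

\subsection{Asymptotics}

\begin{prop}\label{PropG}
Proposition~\ref{PropF} also holds for $w=w_G$, provided that $s<5/4$ in part (a) and $s<1+s_p^\star$ in part (b).
\end{prop}

\begin{proof}
Repeat the proof with $w_\epsilon^{\rm near}(u)=w(u)\chi(u/\epsilon)$. The Riemann sums converge because $w^2\lesssim\min\{u^{4-4s},u^{-4s}\}$. For $p<4$, use \eqref{Gsimple} in place of \eqref{HPorder}. For $p\ge4$, the bound for $w_\epsilon^{\rm far}$ is at most doubled. Finally, \eqref{Crude} gives
\[
\|\Theta_Mw_\epsilon^{\rm near}\|_p\lesssim\sum_{1\le2^k\le2\epsilon M}\Big(\frac{2^k}M\Big)^{5/2-2s}\Psi_p(2^k)^{1/p}\lesssim\epsilon^{2(1+s_p^\star-s)}\,\Psi_p(M)^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmG} and~\ref{ThmCLT}]
We compute $S_p$ in three ranges.

\emph{The range $s<1+s_p^\star$.} Proposition~\ref{PropG} gives
\[
S_p(\ell)\sim A_p(w_G)\,\ell^{p(s-1/4)}\,\Psi_p(\ell^{-1/2}).
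\]
If $s<5/4$, it also gives $S_2(\ell)\sim\ell^{2s-1/2}\,\nu\int_0^\infty w_G^2$.

\emph{The range $s>1+s_p^\star$.} By \eqref{HPorder} with $M=1$, the derivative $R_{s,\xi}'=2\pi iR_{s-1,\xi}$ is in $L^p$. So the difference quotients converge to it in $L^p$, and $S_p(\ell)\sim(2\pi\ell)^p\|R_{s-1,\xi}\|_p^p$. The same argument works for $S_2$ whenever $s>5/4$.

\emph{The case $s=1+s_p^\star$.} Let $\alpha=2s-2$. The coefficients of $I_\ell-I_\ell^>-2\pi\ell L_{\alpha,M}$ are $2n^{-2s}(\sin(\pi n^2\ell)-\pi n^2\ell)$ for $n\le M$. They satisfy $c_k\lesssim\ell\,2^{k(5/2-2s)}(2^k/M)^4$. By \eqref{Crude} and \eqref{HighPart}, for every real $\xi$,
\begin{equation}\label{Reduction}
\|I_\ell-2\pi\ell L_{\alpha,M}\|_p\lesssim\ell M^{5/2-2s}\,\Psi_p(M)^{1/p}\lesssim\begin{cases}\ell,&p\ne4,\\ \ell\,(\log M)^{1/4},&p=4.\end{cases}
\end{equation}
For $s=5/4$, \eqref{Reduction} with $p=3$ shows that $S_2(\ell)\sim2\pi^2\nu\,\ell^2\log\ell^{-1}$. It also shows that Theorem~\ref{ThmCLT} follows from Theorem~\ref{ThmLowCLT}. By Theorem~\ref{ThmAll}, $G_{p_1}$ is then bounded for every $p_1<4$. So for $p<4$, $G_p(\ell)$ tends to the Gaussian moment $\Gamma(1+p/2)$. For $p\ge4$ and $\xi\in\Q$, \eqref{Reduction} and Theorem~\ref{ThmCritical} give
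\[
S_p(\ell)\sim(2\pi\ell)^p\cdot\begin{cases}\frac14(2\nu^2+B_4)(\log\ell^{-1})^2,&p=4,\\ B_p\log\ell^{-1},&p>4.\end{cases}
\]

Dividing by $S_2(\ell)^{p/2}$ in each range proves Theorem~\ref{ThmG}.
\end{proof}

\subsection{The constants for Riemann's function}

Let $s=1$ and $\xi=0$. We have $\int w_F^2=1/3$. The Fourier transform of $\widetilde w_F^{\,2}$ is
\[
\frac14\int_1^{v-1}\frac{dy}{(y(v-y))^{3/2}}=\frac{v-2}{v^2\sqrt{v-1}}
\]
for $v\ge2$, and it vanishes for $v<2$. Hence
\[
\int_\R|\widetilde w_F|^4=\int_2^\infty\Big(\frac1{v^2(v-1)}-\frac4{v^4}\Big)dv=\log2-\frac23 .
\]
Next, $\int w_G^2=\int_0^\infty(1-\cos2\pi v)v^{-5/2}\,dv=8\pi^2/3$. The identity $\int_0^\infty(e^{-zu^2}-1)u^{-2}\,du=-\sqrt{\pi z}$, valid for $\operatorname{Re}z\ge0$, gives $|\widetilde w_G(t)|=\pi\sqrt2\,|\sqrt{t+1/2}-\sqrt{t-1/2}|$ with principal square roots. The last modulus equals $1$ for $|t|\le1/2$, so
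\[
\int_\R|\widetilde w_G|^4=4\pi^4\Big(1+2\int_0^\infty(\sqrt{t+1}-\sqrt t)^4\,dt\Big)=\frac{16\pi^4}3 .
\]
With $\Sing_4=8/\pi^2$, Theorems~\ref{ThmF} and~\ref{ThmG} give \eqref{Riemann}.

\section{Irrational phases}\label{SecIrr}

\begin{lem}\label{LemLattice}
Let $\xi\notin\Q$. For every $d\ge1$,
\begin{equation}\label{PhiLower}
\Phi_p\Big(\frac d{\|d\xi\|}\Big)\gtrsim\frac{\varphi(d)}{d^2}\,\Psi_p\Big(\frac1{\|d\xi\|}\Big).
\end{equation}
If $M>8$ and $\lambda=\min_{q\ge1}\delta_q(M)$ is attained at $q=d$, then
\begin{equation}\label{PhiUpper}
\Phi_p(M)\lesssim\int_{M^{-1/2}}^2\rho^{2-p/2}\,d\rho+\frac{\varphi(d)}d\,\frac{\Psi_p(1/\lambda)}{M\lambda}.
\end{equation}
Moreover, $\Phi_p(M)\to\infty$ if $p\ge6$.
\end{lem}

\begin{proof}
Let $\eta=\|d\xi\|$ and $M=d/\eta$. Keep the terms $q=jd$ with $j\le1/\eta$. Since $\delta_{jd}(M)\le2j\eta$ and $\varphi(jd)\ge\varphi(j)\varphi(d)$, they give \eqref{PhiLower}.

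For \eqref{PhiUpper}, consider the lattice $\{(q/M,q\xi-m):q,m\in\Z\}$, of covolume $1/M$, with the $\ell^1$ norm. By Minkowski's theorem, a shortest nonzero vector has norm less than $1/2$. So we may take it to be $\mathbf v=(d/M,\pm\|d\xi\|)$, of norm $\lambda$. Each $\delta_q(M)$ with $q\le M$ is the norm of a lattice point with first coordinate $q/M$, and it is at most $2$. The multiples of $\mathbf v$ contribute at most
\[
\frac1M\,\frac{\varphi(d)}d\sum_{j\le2/\lambda}(j\lambda)^{1-p/2}\lesssim\frac{\varphi(d)}d\,\frac{\Psi_p(1/\lambda)}{M\lambda}.
\]
The lattice lies on lines parallel to $\mathbf v$, with spacing $\simeq1/(M\lambda)$. A ball of radius $\rho\geq\lambda$ around the origin meets $O(M\lambda\rho)$ lines other than $\R\mathbf v$, and it contains $O(\rho/\lambda)$ points of each. So there are $O(M\rho^2)$ points of norm at most $\rho$ outside $\R\mathbf v$. In particular, there are none if $\rho$ is a small multiple of $M^{-1/2}$. A dyadic summation gives the integral in \eqref{PhiUpper}.

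Finally, let $2M^{-1/2}\le\rho\le1$. By the pigeonhole principle, at least $M\rho^2/4$ positive integers $q\le\rho M$ satisfy $\|q\xi\|\le\rho$. Hence $M^{-1}\sum_{q\le M}\delta_q(M)^{-2}\gtrsim\log M$ for large $M$. Since $\varphi(q)/q\gtrsim1/\log\log M$, we get $\Phi_p(M)\gtrsim\Phi_6(M)\to\infty$ for $p\ge6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorIrr}]
We use Theorem~\ref{ThmAll} throughout. The integral in \eqref{PhiUpper} is bounded when $p<6$. Since $M\lambda\ge d$ and $\lambda\ge\|d\xi\|$, part (c) follows from \eqref{PhiLower} and \eqref{PhiUpper}.

For (d), the bound $1\le\Phi_p\lesssim\Psi_p$ settles the case $p\le4$, and also the upper bound when $\mu_\xi=\infty$. Let $p>4$ and $\mu>\mu_\xi$. Then $\|d\xi\|\gtrsim_{\xi,\mu} d^{1-\mu}$, so $\lambda\gtrsim_{\xi,\mu} M^{-1+1/\mu}$. By \eqref{PhiUpper}, and because $\mu>2$,
\begin{equation}\label{PhiPower}
\Phi_p(M)\lesssim_{\xi,\mu}1+M^{p/2-2-(p-2)/(2\mu)}.
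\end{equation}
If instead $1<\mu<\mu_\xi$, there are infinitely many $d$ for which $M=d/\|d\xi\|\ge d^\mu$. For these, \eqref{PhiLower} gives $\Phi_p(M)\gtrsim M^{p/2-2-(p-2)/(2\mu)}/\log\log M$. This proves (d).

We turn to (a). The case $p\geq6$ is in Lemma~\ref{LemLattice}. By \eqref{PhiPower} and Lemma~\ref{LemPhi}, $\Phi_{p_1}$ is bounded if $p_1<p_\xi$ and $p_1\neq4$. Let $q_j$ be the denominators of the convergents of $\xi$. Since $\|q\xi\|\ge1/(2q_j)$ for $1\le q<q_j$, we have $\lambda\ge1/(2q_j)$ when $M=q_j^2$. By \eqref{PhiUpper}, $\Phi_{p_1}(q_j^2)$ is bounded for all $p_1<6$.

Given $p<6$, choose $p_1\neq4$ slightly larger than $p$, so that $s>s_{p_1}^\star$. By Proposition~\ref{PropF}(a), \eqref{HPorder} and uniform integrability, $F_p(M^2)$ tends to
\begin{equation}\label{IrrLimit}
\mathbb E\,\mathcal Y_w^p\ \Big(\frac12\int_0^\infty w^2\Big)^{-p/2},\qquad w=w_F,
\end{equation}
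along $M=q_j^2$, and along all $M$ if $p<p_\xi$. By Fatou's lemma, the lower limit is never smaller than \eqref{IrrLimit}. This number does not depend on $\xi$.

Part (b) is proved in the same way when $s<5/4$, using Proposition~\ref{PropG} and \eqref{Gsimple}. The limit is \eqref{IrrLimit} with $w=w_G$. When $s=5/4$, Theorems~\ref{ThmAll} and~\ref{ThmCLT} give the limit $\Gamma(1+p/2)$, which is $2$ for $p=4$.

It remains to evaluate \eqref{IrrLimit} for $p=4$. Let $(x,\xi)$ be uniformly distributed in $\T^2$. By dominated convergence, $|\Theta_Mw|$ still converges in distribution to the variable $\mathcal Y_w$ of the irrational phases. For $4<p_1<6$,
\[
\int_0^1\Phi_{p_1}(M)\,d\xi\lesssim1+\frac1M\sum_{q\le M}\Big(\frac qM\Big)^{2-p_1/2}\lesssim1.
\]
Since \eqref{HPorder} and \eqref{Gsimple} are uniform in $\xi$, the function $\Theta_Mw$ is bounded in $L^{p_1}(\T^2)$ for some $p_1>4$. So its fourth moments on $\T^2$ converge to $\mathbb E\,\mathcal Y_w^4$. Write $\Theta_Mw=\sum_{n\ne0}\alpha_ne(n^2x+n\xi)$, with $\alpha_n=w(|n|/M)/(2\sqrt M)$. The system $n_1+n_2=n_3+n_4$, $n_1^2+n_2^2=n_3^2+n_4^2$ has only diagonal solutions. Hence
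\[
\iint_{\T^2}|\Theta_Mw|^4=2\Big(\sum_n\alpha_n^2\Big)^2-\sum_n\alpha_n^4\ \longrightarrow\ 2\Big(\frac12\int_0^\infty w^2\Big)^2,
\]
because $\max_n|\alpha_n|\to0$. So \eqref{IrrLimit} equals $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorEquiv}]
For $s\ge5/4$, Theorems~\ref{ThmF} and~\ref{ThmG} give $G_p(\ell)=o(F_p(\ell^{-1}))$ when $\xi=0$. Let $s<5/4$, $\theta=p(5/2-2s)$ and $\Xi(M)=M\Phi_p(M)$. By Theorem~\ref{ThmAll} and \eqref{Gsimple},
\begin{equation}\label{Ratio}
\frac{G_p(M^{-2})}{F_p(M^2)}\simeq\sum_{1\le2^k\le M}\Big(\frac{2^k}M\Big)^{\theta-1}\,\frac{\Xi(2^k)}{\Xi(M)}.
\end{equation}
By Lemma~\ref{LemPhi}, $\Xi$ is non-decreasing and the last term of the sum is $\simeq1$. So the sum is $\simeq1$ if $\theta>1$, that is, if $s<\frac54-\frac1{2p}$.

Let $\theta\le1$. Choose an irrational $\xi$ with infinitely many convergents $b/d$ such that $\eta=|d\xi-b|\le\exp(-e^d)$. For large such $d$, let $M_0=d/\eta$ and $M=dM_0$. If $q=jd$ with $j\le1/(2\eta)$, then $\delta_q(M_0)\simeq\delta_q(M)\simeq j\eta$. So these terms contribute comparable amounts to $\Xi(M_0)$ and to $\Xi(M)$, namely
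\[
\Sigma\simeq\sum_{j\le1/(2\eta)}\frac{\varphi(jd)}{jd}\,(j\eta)^{1-p/2}\gtrsim\frac{\log(1/\eta)}{d\eta}\ge\frac{e^d}{d\eta}.
\]
The other multiples of $d$ satisfy $\delta_q(M)\ge q/M\geq1/(2d)$. If $d\nmid q$, then
\[
\frac1d\le\|qb/d\|\le\|q\xi\|+\frac{q\eta}d\le d\,\delta_q(M).
\]
So the rest of $\Xi(M)$ is $O(Md^{p-2})=O(d^p/\eta)=O(\Sigma)$. Thus $\Xi(M)\lesssim\Xi(M_0)$, and every $k$ with $M_0\le2^k\le M$ contributes $\gtrsim1$ to \eqref{Ratio}. The ratio is therefore $\gtrsim\log d$, which is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BENV} V. Banica, D. Eceizabarrena, A. R. Nahmod and L. Vega, \emph{Multifractality and intermittency in the limit evolution of polygonal vortex filaments}, arXiv:2309.08114.

\bibitem{BV} V. Banica and L. Vega, \emph{Riemann's non-differentiable function and the binormal curvature flow}, arXiv:2007.07184.

\bibitem{BEV} A. Boritchev, D. Eceizabarrena and V. Vila\c ca Da Rocha, \emph{Intermittency of Riemann's non-differentiable function through the fourth-order flatness}, arXiv:1910.13191.

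\bibitem{CGO} F. Cellarosi, J. Griffin and T. Osman, \emph{Improved tail estimates for the distribution of quadratic Weyl sums}, arXiv:2203.06274.

\bibitem{CM} F. Cellarosi and J. Marklof, \emph{Quadratic Weyl sums, automorphic functions and invariance principles}, Proc. Lond. Math. Soc. 113 (2016), 775--828.

\bibitem{CO} F. Cellarosi and T. Osman, \emph{Heavy tailed and compactly supported distributions of quadratic Weyl sums with rational parameters}, arXiv:2210.09838.

\bibitem{HV} F. de la Hoz and L. Vega, \emph{Vortex filament equation for a regular polygon}, Nonlinearity 27 (2014), 3031--3057.

\bibitem{EV} D. Eceizabarrena and V. Vila\c ca Da Rocha, \emph{An analytical study of flatness and intermittency through Riemann's non-differentiable functions}, arXiv:2103.12540.

\bibitem{Frisch} U. Frisch, \emph{Turbulence: The Legacy of A. N. Kolmogorov}, Cambridge University Press, 1995.

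\bibitem{Garsia} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{Jaffard} S. Jaffard, \emph{The spectrum of singularities of Riemann's function}, Rev. Mat. Iberoamericana 12 (1996), 441--460.

\bibitem{JVH} W. B. Jurkat and J. W. Van Horne, \emph{On the central limit theorem for theta series}, Michigan Math. J. 29 (1982), 65--77.

\bibitem{M99} J. Marklof, \emph{Limit theorems for theta sums}, Duke Math. J. 97 (1999), 127--153.

\bibitem{M03} J. Marklof, \emph{Pair correlation densities of inhomogeneous quadratic forms}, Ann. of Math. 158 (2003), 419--471.

\bibitem{R} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\bibitem{V} I. Vasilyev, \emph{Norm bounds on Fourier series with polynomial spectra and constrained coefficients}, arXiv:2608.19132.

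\bibitem{WX} M. Wang and Y. Xiong, \emph{Fourth moments of trigonometric polynomials with square frequencies}, arXiv:2612.14403.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
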